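\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbf E}
\newcommand{\PM}{\mathcal P(M)}
\newcommand{\FC}{\mathcal{FC}^\infty}
\newcommand{\Xinf}{\mathfrak X^\infty}
\newcommand{\Diff}{\mathrm{Diff}_0}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\TV}{\mathrm{TV}}

\title[Reference measures on Wasserstein spaces]{Reference measures for optimal transport on Wasserstein spaces: quasi-invariance in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
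We study reference measures on the Wasserstein space $\PM$ of a closed $n$-dimensional Riemannian manifold. For $r>0$ and $s>r+1+n/2$, we construct a fully supported probability measure on $\PM$ which is carried by positive $C^r$ densities and is quasi-invariant and ergodic under the $C^s$ diffeomorphisms isotopic to the identity. It satisfies an integration-by-parts formula, a logarithmic Sobolev inequality, Rademacher's theorem and the Sobolev-to-Lipschitz property. In particular, it meets the hypotheses under which Emami and Pass solved the Monge problem on $\PM$, for which examples were known only over the circle. We also prove that the threshold $r+1+n/2$ is optimal, and that for $1<s<1+n/2$ the critical Hausdorff dimension of a random measure with $C^s$-quasi-invariant law is $2(s-1)$.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the search for a measure on the Wasserstein space of a manifold which can play the part of the Riemannian volume.

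Let $M$ be a closed connected Riemannian manifold of dimension $n$, and let $(\PM,W_2)$ be its space of probability measures with the quadratic Wasserstein distance. Two laws of random measures $\PP_1,\PP_2\in\mathcal P(\PM)$ can be compared through the transport problem
\begin{equation}\label{eq:OT}
\inf_{\Gamma\in\Pi(\PP_1,\PP_2)}\int_{\PM\times\PM}W_2^2(\mu,\nu)\,d\Gamma(\mu,\nu),
\end{equation}
where $\Pi(\PP_1,\PP_2)$ is the set of couplings. Emami and Pass \cite{EP} showed that the solution is unique and given by a map, provided that $\PP_1$ is carried by absolutely continuous measures and has a density with respect to a reference measure $\PP_0$ for which Rademacher's theorem holds. The latter property comes from a theorem of Dello Schiavo \cite{DS20}, which requires $\PP_0$ to be quasi-invariant under the flows of smooth vector fields on $M$ and to admit an integration by parts along them. This leaves a basic question. Is there such a measure $\PP_0$ which is carried by densities?

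The question is older than \eqref{eq:OT}, since the same properties are what one needs to build a Brownian motion on $\PM$. On the circle a good deal is known. The entropic measure of von Renesse and Sturm \cite{vRS} is quasi-invariant, has an integration-by-parts formula and has $W_2$ as its intrinsic metric, and its version on the interval satisfies a logarithmic Sobolev inequality \cite{DoSt}. The Malliavin--Shavgulidze measure \cite{MM} yields an example carried by densities \cite{DS20}. In higher dimensions, the examples verified in \cite{DS20,DS22} are carried by purely atomic measures. Diffusions have been associated with Sturm's multidimensional entropic measure \cite{Sturm} and with images of Gaussian measures \cite{RW}, but by methods which do not give quasi-invariance. Beiglb\"ock, Pammer and Schrott \cite{BPS} point out that the hypotheses of \cite{EP} have been verified only on the circle, and that an extension to higher dimensions appears difficult. They, and independently Pinzi and Savar\'e \cite{PS}, solve \eqref{eq:OT} over linear spaces by convex analysis instead; see also \cite{Pinzi}.

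The work closest to ours is that of Shavgulidze \cite{Sh89,Sh97}. Using a nonlinear differential substitution, he transported Gaussian measures to groups of $C^k$ diffeomorphisms, with $k$ large, and obtained quasi-invariance under sufficiently smoother diffeomorphisms. Letting such a random diffeomorphism act on the volume gives a quasi-invariant law on densities, so bare quasi-invariance should be credited to him. We are not aware that the other properties below, or the sharp exponents, are known for his measures when $n\ge2$.

We answer the question on every $M$, and determine how regular the densities can be. For $r>0$ and
\begin{equation}\label{eq:threshold}
s>r+1+\frac n2,
\end{equation}
Theorem \ref{thm:main} provides a fully supported measure $\PP_0$, carried by positive $C^r$ densities, which is quasi-invariant under $C^s$ diffeomorphisms isotopic to the identity and satisfies all of Dello Schiavo's assumptions. It is also ergodic, it satisfies a logarithmic Sobolev inequality, and its Sobolev functions with bounded gradient are exactly the $W_2$-Lipschitz functions. Theorem \ref{thm:sharp} shows that no quasi-invariant measure charges $C^r$ densities if the inequality in \eqref{eq:threshold} is reversed. For $s<1+n/2$, none charges absolutely continuous measures at all, and the critical Hausdorff dimension is $2(s-1)$. We do not treat the case of equality in \eqref{eq:threshold}.

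The idea of the construction is to push the volume forward by an infinite composition $\varphi_1\circ\varphi_2\circ\cdots$ of independent random diffeomorphisms of rapidly increasing frequency. An infinitesimal deformation applied on the left is absorbed, up to an error, by a shift of $\varphi_1$. The error is moved past $\varphi_1$ and absorbed by $\varphi_2$, and so on. Because the factors are ordered by scale, the errors decay almost as fast as the smoothness of the deformation allows. Each shift depends only on the preceding factors, so finite-dimensional integration by parts suffices. Passing a residual error on to fresh noise is an idea familiar from the work of Hairer and Mattingly \cite{HM}. The optimality of \eqref{eq:threshold} comes from a test with random signs, of the kind used for tracing attacks in \cite{DSSUV}.

Section 2 collects estimates for flows and trigonometric polynomials. Section 3 recalls the calculus on $\PM$ and proves the integration-by-parts estimate. The main theorem and its consequences are in Section 4, and Section 5 deals with singular measures and the optimality of the exponents.

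\section{Preliminaries}
\subsection{Vector fields and flows}
We normalize the volume measure $\vol$ to have mass one. For real $k\ge0$, $\|\cdot\|_k$ is the $C^k$ norm, understood as a H\"older norm if $k$ is not an integer. Maps into $M$ are compared through a fixed embedding in Euclidean space. For $1\le s\le\infty$, $\Diff^s$ is the group of $C^s$ diffeomorphisms of $M$ which are isotopic to the identity through $C^1$ diffeomorphisms. We write $\varphi^*e=(D\varphi)^{-1}\,e\circ\varphi$ for the pull-back of a vector field, and $\varphi_*=(\varphi^{-1})^*$.

Let $\Xinf$ be the space of smooth vector fields and $\psi^{w,t}$ the flow of $w\in\Xinf$. For $h\in\Xinf$,
\begin{equation}\label{eq:flows}
\frac d{dt}(\psi^{w,t})^*h=(\psi^{w,t})^*[w,h],\qquad
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\psi^{w+\varepsilon h,1}=D\psi^{w,1}\int_0^1(\psi^{w,t})^*h\,dt .
\end{equation}
For $\lambda\ge1$ we use the rescaled norms
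\[
|e|_{\lambda,k}=\lambda\|e\|_0+\lambda^{1-k}\|e\|_k .
\]
By interpolation, $|e|_{\lambda,k}$ is equivalent, uniformly in $\lambda$, to the $C^k$ norm of $e$ on the manifold $M$ dilated by the factor $\lambda$. The dilated manifolds have uniformly bounded geometry. Hence, for $q>1$ and with $C$ independent of $\lambda$,
\begin{equation}\label{eq:scaled}
\begin{aligned}
|[w,h]|_{\lambda,q}&\le C|w|_{\lambda,q+1}|h|_{\lambda,q+1},\\
|(\psi^{w,t})^*e|_{\lambda,q}&\le C|e|_{\lambda,q}\qquad\text{if }|w|_{\lambda,q+1}\le1\text{ and }|t|\le1 .
\end{aligned}
\end{equation}

\subsection{Trigonometric approximation}
Cover $M$ by charts $U_1,\dots,U_A$, each identified with an open subset of the torus $\mathbb T^n$, and choose $\chi_a\in C_c^\infty(U_a)$ with $\sum_a\chi_a^2=1$. For an integer $\lambda\ge2$, let $V_\lambda$ be the space of families $\xi=(\xi^a)_{a\le A}$ of $\R^n$-valued trigonometric polynomials of degree at most $2\lambda$ in each variable, with the scalar product of $L^2(\mathbb T^n)$. Each $\xi\in V_\lambda$ defines a smooth vector field $\hat\xi=\sum_a\chi_a\xi^a$ on $M$. Bernstein's inequality and the Cauchy--Schwarz inequality give
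\begin{equation}\label{eq:bernstein}
\|\hat\xi\|_k\le C_k\lambda^k\|\xi\|_{L^\infty},\qquad \|\xi\|_{L^\infty}\le C\lambda^{n/2}\|\xi\|_{L^2}.
\end{equation}
For a vector field $e$, let $S_\lambda e\in V_\lambda$ be the family of de la Vall\'ee Poussin means of order $\lambda$ of the functions $\chi_ae$. These means are convolutions with kernels bounded in $L^1$, and they reproduce polynomials of degree $\lambda$. Together with Jackson's theorem, this gives
\begin{equation}\label{eq:jackson}
\|S_\lambda e\|_{L^p}\le C\|e\|_{L^p}\quad(p=2,\infty),\qquad
|e-\widehat{S_\lambda e}|_{\lambda,q}\le C\lambda^{1-q}\|e\|_q .
\end{equation}
Finally, a standard Gaussian vector $G$ in $V_\lambda$ satisfies
\begin{equation}\label{eq:gauss}
\E\|G\|_{L^\infty}\le C\lambda^{n/2}\sqrt{\log\lambda}.
\end{equation}
Indeed, its values have variance $O(\lambda^n)$, and by Bernstein's inequality its supremum is at most twice its maximum over a grid of $O(\lambda^n)$ points.

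\section{Random probability measures on a Riemannian manifold}
\subsection{Calculus on \texorpdfstring{$\PM$}{P(M)}}
A \emph{cylinder function} on the compact space $\PM$ is a function
\[
F(\mu)=H\Big(\int f_1\,d\mu,\dots,\int f_k\,d\mu\Big)
\]
with $H$ and the $f_i$ smooth. These functions form an algebra $\FC$ which is dense in $C(\PM)$. We put $\nabla F(\mu)=\sum_i\partial_iH\,\nabla f_i$, and write $|\nabla F|(\mu)$ for the norm of this vector field in $L^2(\mu)$. For a continuous vector field $w$, we set
\[
\nabla_wF(\mu)=\int\langle\nabla F(\mu),w\rangle\,d\mu .
\]
If $w\in\Xinf$, this is the derivative of $F$ along the flow $\Psi^{w,t}\mu=\psi^{w,t}_\#\mu$.

Given a diffeomorphism $\varphi$ and $\PP\in\mathcal P(\PM)$, we write $\varphi\cdot\PP$ for the image of $\PP$ under $\mu\mapsto\varphi_\#\mu$. The measure $\PP$ is \emph{quasi-invariant} under a group if $\varphi\cdot\PP$ and $\PP$ have the same null sets for every $\varphi$ in the group. It is \emph{ergodic} if every Borel set which each $\varphi$ preserves up to a null set has measure $0$ or $1$.

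The speed at which $w$ moves $\mu$ is measured by
\[
N_\mu(w)=\sup\Big\{\int\langle w,\nabla f\rangle\,d\mu:\ f\in C^\infty(M),\ \int|\nabla f|^2d\mu\le1\Big\}\le\|w\|_{L^2(\mu)} .
\]
It follows from the definition that
\begin{equation}\label{eq:Nstable}
N_{\mu'}(w)\le N_\mu(w)+C\varepsilon\|w\|_0\qquad\text{if }\Big|\frac{d\mu'}{d\mu}-1\Big|\le\varepsilon .
\end{equation}

\begin{lemma}\label{lem:isotopy}
Let $\varphi_0,\varphi_1\in\Diff^\infty$ and $\varepsilon>0$. There is a piecewise smooth isotopy $(\varphi_t)$ between them, with velocity $w_t=\partial_t\varphi_t\circ\varphi_t^{-1}$, such that the measures $\mu_t=(\varphi_t)_\#\vol$ satisfy
\[
\int_0^1N_{\mu_t}(w_t)\,dt\le W_2(\mu_0,\mu_1)+\varepsilon .
\]
\end{lemma}
\begin{proof}
The distance between two smooth positive densities is the infimum of $\int\|w_t\|_{L^2(\mu_t)}dt$ over smooth solutions of the continuity equation joining them \cite{OW}. The flow of a nearly optimal $w_t$ leads from $\varphi_0$ to some $\varphi'$ with $\varphi'_\#\vol=\mu_1$. Let $(\eta_t)$ be any smooth isotopy from $\varphi'$ to $\varphi_1$. Moser's construction \cite{Moser} gives diffeomorphisms $m_t$, smooth in $t$, which push $(\eta_t)_\#\vol$ to $\mu_1$ and satisfy $m_0=m_1=\id$. Along $m_t\circ\eta_t$ the image of $\vol$ is constant, so this second part contributes nothing to the integral.
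\end{proof}

\subsection{Reference measures}
The conditions of \cite{DS20}, in the form used in \cite{EP}, are the following.

\begin{assumption}\label{ass}
The measure $\PP_0\in\mathcal P(\PM)$ has no atoms, and for every $w\in\Xinf$:
\begin{itemize}
\item for each $G\in\FC$ there is a function $\nabla_w^*G$ such that $\int G\,\nabla_wF\,d\PP_0=\int F\,\nabla_w^*G\,d\PP_0$ for all $F\in\FC$;
\item the measures $\Psi^{w,t}_\#\PP_0$ are equivalent to $\PP_0$, and for $\PP_0$-almost every $\mu$ their densities $R_t^w(\mu)$ have positive essential infimum on every bounded interval of times.
\end{itemize}
\end{assumption}

\begin{theorem}[Dello Schiavo \cite{DS20}, Emami--Pass \cite{EP}]\label{thm:known}
Suppose that $\PP_0$ satisfies Assumption \ref{ass}.
\begin{enumerate}
\item[(i)] For every $W_2$-Lipschitz function $U$ there is a measurable family of vector fields $DU(\mu)\in L^2(\mu)$ such that, for each $w\in\Xinf$, the quotients $(U\circ\Psi^{w,t}-U)/t$ converge in $L^2(\PP_0)$ to $\langle DU(\mu),w\rangle_{L^2(\mu)}$ as $t\to0$.
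\item[(ii)] Let $\PP_1\ll\PP_0$ be carried by absolutely continuous measures, and let $\PP_2$ be arbitrary. Then \eqref{eq:OT} has a unique solution, and it is induced by a map. The same holds for the cost $h(W_2)$ if $h$ is $C^2$, strictly increasing and strictly convex.
\end{enumerate}
\end{theorem}

\subsection{Infinite compositions of random diffeomorphisms}\label{sec:comp}
Fix $r>0$ and $s$ as in \eqref{eq:threshold}, and choose exponents with
\begin{equation}\label{eq:exponents}
1+r<\rho,\qquad \rho+\frac n2<\sigma<q'<q<s .
\end{equation}
Let $\Lambda$ be a large integer, which will be fixed in the proof of Lemma \ref{lem:key}, and put
\[
\lambda_j=\Lambda^j,\qquad a_j=\lambda_j^{-\sigma},\qquad b_j=\lambda_j^{-\rho}.
\]
By \eqref{eq:bernstein} and \eqref{eq:gauss}, there is $j_0\ge1$ such that the following hold for $j\ge j_0$:
\begin{itemize}
\item $\lambda_j^{1-\rho}\le\Lambda^{-q}$;
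\item $|\hat\xi|_{\lambda_j,q+1}\le1$ whenever $\xi\in V_{\lambda_j}$ and $\|\xi\|_{L^\infty}\le b_j$;
\item a standard Gaussian $G\in V_{\lambda_j}$ satisfies $a_j\|G\|_{L^\infty}\le b_j/2$ with probability at least $1/2$.
\end{itemize}
Let $\omega(t)=(2t-1)_+^2/(1-t)$ for $0\le t<1$, and $\omega(t)=+\infty$ for $t\ge1$. This function is convex and nondecreasing, and $|\omega'|^pe^{-\omega}$ is bounded on $[0,1)$ for every $p$. Let $\xi_j\in V_{\lambda_j}$, $j\ge j_0$, be independent random vectors with densities proportional to
\begin{equation}\label{eq:noise}
\exp\Big(-\frac{\|\xi\|_{L^2}^2}{2a_j^2}-\omega\Big(\frac{\|\xi\|_{L^\infty}}{b_j}\Big)\Big).
\end{equation}
In particular $\|\xi_j\|_{L^\infty}\le b_j$. The density of $\xi_j$ is Lipschitz, and it is at most $2e^{-\omega(\|\xi\|_{L^\infty}/b_j)}$ times the density of $a_jG$. Its logarithmic derivative in a direction $h\in V_{\lambda_j}$ therefore has moments of all orders. For $f\in C^1(V_{\lambda_j})$ and $p>1$, integration by parts and H\"older's inequality give
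\begin{equation}\label{eq:finiteIBP}
|\E\,\partial_hf(\xi_j)|\le C_p\Big(\frac{\|h\|_{L^2}}{a_j}+\frac{\|h\|_{L^\infty}}{b_j}\Big)\big(\E|f(\xi_j)|^p\big)^{1/p}.
\end{equation}

Let $\varphi_j^t$ be the flow of $\hat\xi_j$, and $\varphi_j=\varphi_j^1$. For $j_0\le J\le m$, define
\[
\Theta_{J,m}=\varphi_J\circ\varphi_{J+1}\circ\dots\circ\varphi_{m-1},\qquad\Theta_J=\lim_{m\to\infty}\Theta_{J,m}.
\]
The map $\Theta_J$ is the time-one flow of the vector field $u_t$ which equals $2^j\hat\xi_j$ for $t\in(2^{-j},2^{1-j}]$, $j\ge J$, and vanishes at other times. By \eqref{eq:bernstein},
\[
\int_0^1\|u_t\|_{1+r}\,dt\le C\sum_{j\ge J}\lambda_j^{1+r-\rho}<\infty .
\]
Gronwall's lemma then gives the following deterministic facts. The maps $\Theta_{J,m}$ and $\Theta_J$ are $C^{1+r}$ diffeomorphisms with uniformly bounded Lipschitz constants. As $J\to\infty$, $\Theta_J\to\id$ in $C^1$, uniformly in the sequence $\xi=(\xi_j)$. For two sequences obeying the bounds $b_j$,
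\begin{equation}\label{eq:gronwall}
\sup_{x\in M}d\big(\Theta_J(\xi)(x),\Theta_J(\xi')(x)\big)\le C\sum_{j\ge J}\|\xi_j-\xi_j'\|_{L^\infty}.
\end{equation}

Let $\QQ_J$ be the law of $(\Theta_J)_\#\vol$. It is carried by positive $C^r$ densities. Since $\Theta_J=\Theta_{J,m}\circ\Theta_m$ with independent factors,
\begin{equation}\label{eq:markov}
\varphi\cdot\QQ_J=\E\big[(\varphi\circ\Theta_{J,m})\cdot\QQ_m\big]\qquad(m\ge J).
\end{equation}
The next estimate is the heart of the paper.

\begin{lemma}\label{lem:key}
If $\Lambda$ is large enough, then for all $p>1$, $J\ge j_0$, $F\in\FC$ and all $C^q$ vector fields $w$,
\[
\Big|\int\nabla_wF\,d\QQ_J\Big|\le C_p\,\lambda_J^{q}\,\|w\|_q\,\|F\|_{L^p(\QQ_J)} .
\]
\end{lemma}
\begin{proof}
Starting from $e_J=w$, define shifts $h_j\in V_{\lambda_j}$ and errors $e_j$ by
\begin{equation}\label{eq:recursion}
h_j=S_{\lambda_j}e_j,\qquad e_{j+1}=\varphi_j^*e_j-\int_0^1(\varphi_j^t)^*\hat h_j\,dt .
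\end{equation}
Both $e_j$ and $h_j$ depend only on $\xi_J,\dots,\xi_{j-1}$.

We first show that the errors decay. Put $\delta_j=|e_j|_{\lambda_{j-1},q}$. By the first identity in \eqref{eq:flows},
\[
e_{j+1}=\varphi_j^*(e_j-\hat h_j)+\int_0^1t\,(\varphi_j^t)^*[\hat\xi_j,\hat h_j]\,dt .
\]
From \eqref{eq:bernstein} and \eqref{eq:jackson} we obtain
\[
|e_j-\hat h_j|_{\lambda_j,q}\le C\Lambda^{1-q}\delta_j,\qquad
|\hat h_j|_{\lambda_j,q+1}\le C\Lambda\delta_j,\qquad
|\hat\xi_j|_{\lambda_j,q+1}\le C\lambda_j^{1-\rho}\le C\Lambda^{-q}.
\]
Thus \eqref{eq:scaled} gives $\delta_{j+1}\le C_1\Lambda^{1-q}\delta_j$, where $C_1$ depends only on $M$, the charts and $q$. Fix $\Lambda$ so that $C_1\le\Lambda^{q-q'}$. Then $\delta_{j+1}\le\Lambda^{1-q'}\delta_j$. Since $\delta_J\le2\lambda_{J-1}\|w\|_q$, we conclude that
\begin{equation}\label{eq:decay}
\|e_j\|_0\le\frac{\delta_j}{\lambda_{j-1}}\le2\Big(\frac{\lambda_J}{\lambda_j}\Big)^{q'}\|w\|_q .
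\end{equation}

Next we show that the shifts add up to $w$. Let $v_j=(\Theta_{J,j})_*e_j$. Then $v_J=w$, and $\|v_j\|_0\to0$ uniformly in $\xi$ by \eqref{eq:decay}. By the second identity in \eqref{eq:flows}, the derivative of $\Theta_J=\Theta_{J,j}\circ\varphi_j\circ\Theta_{j+1}$ with respect to $\xi_j$ in the direction $h_j$ is
\[
\Big((\Theta_{J,j+1})_*\int_0^1(\varphi_j^t)^*\hat h_j\,dt\Big)\circ\Theta_J=(v_j-v_{j+1})\circ\Theta_J .
\]
Writing $\mu=(\Theta_J)_\#\vol$ and regarding $F(\mu)$ as a function of $\xi$, we obtain the uniformly convergent series
\begin{equation}\label{eq:telescope}
\nabla_wF(\mu)=\sum_{j\ge J}\nabla_{v_j-v_{j+1}}F(\mu)=\sum_{j\ge J}\partial_{h_j}\big[F(\mu)\big].
\end{equation}
As $h_j$ does not depend on $\xi_j$, we may apply \eqref{eq:finiteIBP} to the $j$th term with the other variables frozen. By \eqref{eq:jackson} and \eqref{eq:decay},
\[
|\E\,\nabla_wF(\mu)|\le C_p\lambda_J^{q'}\|w\|_q\|F\|_{L^p(\QQ_J)}\sum_{j\ge J}\big(\lambda_j^{\sigma-q'}+\lambda_j^{\rho-q'}\big).
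\]
The sum converges by \eqref{eq:exponents}.
\end{proof}

Applying the lemma to $F(\varphi_\#\,\cdot\,)$ and $\varphi^*w$, for $\varphi\in\Diff^\infty$, we get
\begin{equation}\label{eq:key2}
\Big|\int\nabla_wF\,d(\varphi\cdot\QQ_J)\Big|\le C_pK(\varphi,J)\|w\|_q\|F\|_{L^p(\varphi\cdot\QQ_J)},
\end{equation}
where $K(\varphi,J)$ is $\lambda_J^q$ times the norm of $\varphi^*$ on $C^q$ vector fields.

\begin{lemma}\label{lem:TV}
If $\varphi,\varphi'\in\Diff^q$ and $\varphi^{-1}\circ\varphi'$ is close enough to the identity in $C^q$, then
\[
\|\varphi\cdot\QQ_J-\varphi'\cdot\QQ_J\|_{\TV}\le C\lambda_J^q\,\|\varphi^{-1}\circ\varphi'-\id\|_q .
\]
Moreover, for each $\varphi\in\Diff^s$ there are $\varphi_k\in\Diff^\infty$ with $\varphi_k\cdot\QQ_J\to\varphi\cdot\QQ_J$ in total variation.
\end{lemma}
\begin{proof}
The action of a diffeomorphism preserves total variation, so we may take $\varphi=\id$. Write $\varphi'(x)=\exp_xe(x)$, and set $\eta_t(x)=\exp_x(te(x))$ and $w_t=\partial_t\eta_t\circ\eta_t^{-1}$. Then $\|w_t\|_q\le C\|\varphi'-\id\|_q$. For $F\in\FC$, the functions $F_t(\mu)=F((\eta_t^{-1})_\#\mu)$ satisfy $\partial_tF_t=-\nabla_{w_t}F_t$. They are cylinder functions built from $C^1$ functions on $M$, and Lemma \ref{lem:key} extends to these by approximation. Hence
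\[
\Big|\int(F_1-F)\,d\QQ_J\Big|\le C\lambda_J^q\|\varphi'-\id\|_q\sup|F| .
\]
This bounds $\|(\varphi')^{-1}\cdot\QQ_J-\QQ_J\|_{\TV}=\|\QQ_J-\varphi'\cdot\QQ_J\|_{\TV}$.

For the last assertion, mollification gives smooth $\varphi_k$ which are bounded in $C^s$ and converge to $\varphi$ in $C^1$. Then $\varphi_k^{-1}\circ\varphi$ is bounded in $C^s$ and converges uniformly to the identity. Since $q<s$, it converges in $C^q$.
\end{proof}

\section{A reference measure on the space \texorpdfstring{$\PM$}{P(M)}}
We can now give the main result. By part (c) below, the gradient on $\FC$ is closable in $L^2(\PP_0)$. We denote the domain of its closure by $W^{1,2}(\PP_0)$.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected Riemannian manifold of dimension $n$, let $r>0$, and let $r+1+n/2<s<\infty$. There is a measure $\PP_0\in\mathcal P(\PM)$ with the following properties.
\begin{enumerate}
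\item[(a)] It has full support and no atoms, and almost every $\mu$ has a strictly positive $C^r$ density.
\item[(b)] It is quasi-invariant under $\Diff^s$ and ergodic under $\Diff^\infty$.
\item[(c)] For every $C^s$ vector field $w$ there is $\beta_w\in\bigcap_{p<\infty}L^p(\PP_0)$ such that
\[
\int\nabla_wF\,d\PP_0=\int F\beta_w\,d\PP_0\qquad(F\in\FC).
\]
\item[(d)] For every $w\in\Xinf$, the densities $R^w_t=d(\Psi^{w,t}_\#\PP_0)/d\PP_0$ have a version which, for almost every $\mu$, is continuous and strictly positive in $t\in\R$.
\item[(e)] There is a constant $C$ such that, for all $F\in W^{1,2}(\PP_0)$ with $\int F^2d\PP_0=1$,
\[
\int F^2\log F^2\,d\PP_0\le C\int|\nabla F|^2\,d\PP_0 .
\]
\item[(f)] A function agrees almost everywhere with a $1$-Lipschitz function on $(\PM,W_2)$ if and only if it belongs to $W^{1,2}(\PP_0)$ and its gradient has norm at most $1$ almost everywhere.
\end{enumerate}
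\end{theorem}

\begin{proof}
\emph{Step 1: construction.}
Call a pair $(\varphi,J)$, with $\varphi\in\Diff^\infty$ and $J\ge j_0$, \emph{admissible} if $\Lip\varphi<\lambda_J$. For each $J$ choose a countable set of admissible pairs which is dense among them in the $C^\infty$ topology. Arrange all the chosen pairs in a list $(\gamma_i,J_i)_{i\ge1}$, and put $\nu_i=\gamma_i\cdot\QQ_{J_i}$. A suitable convex combination of the $\nu_i$ would have all the required properties except possibly (e). To obtain (e) as well, we join these measures by a path.

We define continuous paths $\gamma(\tau)\in\Diff^\infty$ and $\kappa_j(\tau)\in[0,1]$, for $\tau\ge0$ and $j\ge j_0$, and set
\[
\Phi(\tau,\xi)=\gamma(\tau)\circ\Theta_{j_0}\big((\kappa_j(\tau)\xi_j)_j\big).
\]
The paths alternate between rests and transitions. During the $i$th rest, $\gamma=\gamma_i$ and $\kappa_j=1_{\{j\ge J_i\}}$, so that $\Phi_\#\vol$ has law $\nu_i$. For the $i$th transition, choose a smooth isotopy from $\gamma_i$ to $\gamma_{i+1}$, and then $J_i'\ge J_i,J_{i+1}$ such that $\lambda_{J_i'}$ exceeds all Lipschitz constants along it. First decrease $\kappa_j$ to $0$ for $J_i\le j<J_i'$. Then move $\gamma$ along the isotopy. Finally increase $\kappa_j$ to $1$ for $J_{i+1}\le j<J_i'$. In this way
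\begin{equation}\label{eq:constraint}
\kappa_j(\tau)\Lip\gamma(\tau)\le\lambda_j\qquad\text{for all $j$ and $\tau$.}
\end{equation}
We run the transitions so slowly that $\tau\mapsto\Phi(\tau,\xi)$ is $1$-Lipschitz in the uniform distance for every $\xi$. This is possible by \eqref{eq:gronwall}.

During the $i$th transition and the following rest, the law of $\Phi_\#\vol$ given $(\xi_j)_{j<J_i'}$ is $\varphi\cdot\QQ_{J_i'}$, with $\varphi$ in a compact subset of $\Diff^\infty$ which depends only on $i$. Let $K_i$ be a bound for $K(\varphi,J_i')$ on that subset. We let the $i$th rest last for a time $1+K_i$.

Let $Z$ be a standard real Gaussian variable independent of $\xi$, and define
\[
\PP_0=\text{the law of }\Phi(|Z|,\xi)_\#\vol .
\]
The construction has two consequences.
\begin{enumerate}
\item[(P1)] $\PP_0=\E[\varphi\cdot\QQ_J]$ for a random pair $(\varphi,J)$ with $\varphi\in\Diff^\infty$ and $K(\varphi,J)\le C(1+|Z|)$.
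\item[(P2)] $\PP_0\ge c_i\nu_i$ for some constants $c_i>0$.
\end{enumerate}

\emph{Step 2: proof of \textup{(a)} and \textup{(b)}.}
Let $I$ be the set of indices with $\Lip\gamma_i<\lambda_{J_i}/2$. We claim that, for a Borel set $B\subset\PM$,
\begin{equation}\label{eq:null}
\begin{aligned}
\PP_0(B)=0&\iff\nu_i(B)=0\text{ for all }i\in I\\
&\iff(\varphi\cdot\QQ_J)(B)=0\text{ for all }\varphi\in\Diff^s,\ J\ge j_0 .
\end{aligned}
\end{equation}
The first condition implies the second by (P2), and the third implies the first by (P1). Assume the second. By Lemma \ref{lem:TV} and density, $(\varphi\cdot\QQ_m)(B)=0$ whenever $\varphi$ is smooth and $\Lip\varphi<\lambda_m/2$. For arbitrary smooth $\varphi$ and arbitrary $J$, the Lipschitz constants of $\varphi\circ\Theta_{J,m}$ are bounded independently of $m$. Hence \eqref{eq:markov}, with $m$ large, gives $(\varphi\cdot\QQ_J)(B)=0$. The last part of Lemma \ref{lem:TV} extends this to $\varphi\in\Diff^s$, which proves the claim.

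The third condition in \eqref{eq:null} is invariant under $\Diff^s$, so $\PP_0$ is quasi-invariant. It has no atoms, because every orbit is uncountable. It is carried by positive $C^r$ densities by (P1). Since $\varphi\cdot\QQ_J\ll\PP_0$ and $\Theta_J\to\id$, its support contains $\varphi_\#\vol$ for every $\varphi\in\Diff^\infty$. By Moser's theorem \cite{Moser} these are all the smooth positive densities, so the support is $\PM$.

Suppose that $B$ is invariant under $\Diff^\infty$ up to null sets. Then $(\varphi\cdot\QQ_m)(B)=\QQ_m(B)$ for all smooth $\varphi$ and all $m$. The conditional probability of the event $(\Theta_{j_0})_\#\vol\in B$ given $(\xi_j)_{j<m}$ is therefore the constant $\QQ_m(B)$. This constant does not depend on $m$, and by martingale convergence it is $0$ or $1$. By (P1) it equals $\PP_0(B)$.

\emph{Step 3: proof of \textup{(c)}.}
By (P1), \eqref{eq:key2} and H\"older's inequality,
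\[
\Big|\int\nabla_wF\,d\PP_0\Big|\le C_p'\|w\|_q\|F\|_{L^p(\PP_0)}\qquad\text{for every }p>1 .
\]
As $\FC$ is dense in $L^p(\PP_0)$, duality yields $\beta_w$.

\emph{Step 4: proof of \textup{(d)}.}
Fix $w\in\Xinf$ and write $\Psi^t=\Psi^{w,t}$. Let $\nu$ be either $\PP_0$ or a measure $\varphi\cdot\QQ_J$ with $\varphi$ smooth. By Step 3 or \eqref{eq:key2}, there is $\beta^\nu\in L^2(\nu)$ with $\int\nabla_wF\,d\nu=\int F\beta^\nu d\nu$. Applying this to $F\circ\Psi^t$ gives
\[
\Psi^t_\#\nu=\nu+\int_0^t\Psi^\tau_\#(\beta^\nu\nu)\,d\tau .
\]
All these measures are absolutely continuous with respect to $\PP_0$. By Fubini's theorem, the densities $R_t^\nu=d(\Psi^t_\#\nu)/d\PP_0$ have a version which is locally absolutely continuous in $t$, with $\partial_tR^\nu_t=(\beta^\nu\circ\Psi^{-t})R^\nu_t$. Consequently, for two such measures $\nu,\nu'$ and almost every $t$,
\[
\int\big|\partial_t\sqrt{R_t^\nu}\big|^2d\PP_0\le\tfrac14\|\beta^\nu\|^2_{L^2(\nu)},\qquad
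\int\big|\sqrt{R_t^\nu}-\sqrt{R_t^{\nu'}}\big|^2d\PP_0\le\|\nu-\nu'\|_{\TV}.
\]
On a bounded interval one has $\sup u^2\le C\|u\|_{L^2}(\|u\|_{L^2}+\|u'\|_{L^2})$. Suppose that $\nu^k\to\nu$ in total variation and that $\|\beta^{\nu^k}\|_{L^2(\nu^k)}$ is bounded. It follows that, along a subsequence and for almost every $\mu$, $R_t^{\nu^k}(\mu)\to R_t^\nu(\mu)$ locally uniformly in $t$.

We must show that $T(\mu)=\{t:R_t^{\PP_0}(\mu)=0\}$ is empty for almost every $\mu$. By (P2), each $R^{\nu_i}(\mu)$ vanishes on $T(\mu)$ for almost every $\mu$. By the convergence just established, Lemma \ref{lem:TV} and \eqref{eq:key2}, the same is true of $R^{\varphi\cdot\QQ_J}$ for every admissible pair $(\varphi,J)$.

Choose $t_0>0$ such that $\Lip\psi^{w,\tau}<2$ for $|\tau|\le t_0$. For $i\in I$ and rational $|\tau|\le t_0$, the pair $(\psi^{w,\tau}\circ\gamma_i,J_i)$ is admissible, and its densities are $R^{\nu_i}_{t+\tau}$. Hence, for almost every $\mu$, all the functions $R^{\nu_i}(\mu)$ with $i\in I$ vanish on $T(\mu)+[-t_0,t_0]$. On the other hand, $\sum_{i\in I}2^{-i}\nu_i$ is equivalent to $\PP_0$ by \eqref{eq:null}. By quasi-invariance, $\sum_{i\in I}2^{-i}R_t^{\nu_i}(\mu)>0$ for all rational $t$ and almost every $\mu$. Thus $T(\mu)$ is empty almost surely.

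\emph{Step 5: proof of \textup{(e)}.}
By \eqref{eq:gronwall}, \eqref{eq:constraint} and \eqref{eq:bernstein}, the uniform distance between $\Phi(\tau,\xi)$ and $\Phi(\tau,\xi')$ is at most
\[
C\sum_j\lambda_j^{1+n/2}\|\xi_j-\xi_j'\|_{L^2}\le C'\Big(\sum_ja_j^{-2}\|\xi_j-\xi_j'\|_{L^2}^2\Big)^{1/2},
\]
since $\sigma>1+n/2$. Therefore $\Phi(|Z|,\xi)_\#\vol\in(\PM,W_2)$ is an $L$-Lipschitz function of $(Z,(\xi_j/a_j)_j)$ for the Hilbert norm, for some $L$.

By \eqref{eq:noise}, the law of $(Z,(\xi_j/a_j)_{j\le m})$ has a log-concave density with respect to a standard Gaussian measure. By the Bakry--\'Emery criterion \cite{BGL}, it satisfies the logarithmic Sobolev inequality with constant $2$. Apply this to $F(\Phi_\#\vol)$, with $F\in\FC$ and with $\xi_j$ replaced by $0$ for $j>m$. The local Lipschitz constant of $F$ is at most the continuous function $|\nabla F|$. Letting $m\to\infty$ gives (e) on $\FC$ with $C=2L^2$, and the general case follows by closure.

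\emph{Step 6: proof of \textup{(f)}.}
Let $F$ be $1$-Lipschitz. By the density theorem of Fornasier, Savar\'e and Sodini \cite{FSS}, valid for any finite measure on $\PM$, there are $F_k\in\FC$ with $F_k\to F$ in $L^2(\PP_0)$ and with $|\nabla F_k|$ converging in $L^2(\PP_0)$ to a function bounded by $1$. Passing to a weak limit gives $F\in W^{1,2}(\PP_0)$ and $|\nabla F|\le1$.

Conversely, let $F\in W^{1,2}(\PP_0)$ satisfy $|\nabla F|\le1$. By truncation we may assume that $F$ is bounded. Choose $F_k\in\FC$ such that $G=\sum_k(|F_k-F|^2+|\nabla F_k-\nabla F|^2)$ is integrable. For $w\in\Xinf$ and every $t$,
\[
\int G(\Psi^{w,t}\mu)\,R^w_{-t}(\mu)\,d\PP_0(\mu)=\int G\,d\PP_0 .
\]
By (d), $t\mapsto G(\Psi^{w,t}\mu)$ is locally integrable for almost every $\mu$. We may thus pass to the limit in the fundamental theorem of calculus for $F_k$ along the flow. Since $\nabla F(\mu)$ is a limit of gradients in $L^2(\mu)$, we obtain for each $t>0$
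\begin{equation}\label{eq:alongflow}
|F(\Psi^{w,t}\mu)-F(\mu)|\le\int_0^tN_{\Psi^{w,\tau}\mu}(w)\,d\tau\qquad\text{for $\PP_0$-almost every }\mu .
\end{equation}

Put $f_J(\varphi)=\int F\,d(\varphi\cdot\QQ_J)$, which is well defined by \eqref{eq:null}. As $J\to\infty$, the density of $(\varphi\circ\Theta_J)_\#\vol$ with respect to $\varphi_\#\vol$ tends to $1$, uniformly in $\varphi$ and $\xi$. Integrating \eqref{eq:alongflow} and using \eqref{eq:Nstable}, we find $\varepsilon_J\to0$ such that
\[
\limsup_{t\downarrow0}\frac{|f_J(\psi^{w,t}\circ\varphi)-f_J(\varphi)|}t\le N_{\varphi_\#\vol}(w)+\varepsilon_J\|w\|_0
\]
for all smooth $\varphi$ and $w$. Let $(\eta_t)$ be a piecewise smooth isotopy with velocity $w_t$. By Lemma \ref{lem:TV}, $t\mapsto f_J(\eta_t)$ is Lipschitz, and $f_J(\eta_{t+\tau})-f_J(\psi^{w_t,\tau}\circ\eta_t)=O(\tau^2)$ on each smooth piece. Hence
\begin{equation}\label{eq:fJ}
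|f_J(\eta_1)-f_J(\eta_0)|\le\int_0^1\big(N_{(\eta_t)_\#\vol}(w_t)+\varepsilon_J\|w_t\|_0\big)\,dt .
\end{equation}
By Lemma \ref{lem:isotopy}, the formula $\tilde F(\varphi_\#\vol)=\limsup_{J\to\infty}f_J(\varphi)$ defines a $1$-Lipschitz function on the smooth positive densities. Extend it to $\PM$ by continuity.

It remains to identify $F$ with $\tilde F$. Fix $\varphi\in\Diff^\infty$ and $J$, and let $\mu=(\varphi\circ\Theta_J)_\#\vol$. The conditional expectation of $F(\mu)$ given $(\xi_j)_{j<m}$ is $f_m(\varphi\circ\Theta_{J,m})$, so this quantity tends to $F(\mu)$ almost surely. For $J\le i\le m$, apply \eqref{eq:fJ} to the isotopies $t\mapsto\varphi\circ\Theta_{J,j}\circ\varphi_j^t$ with $i\le j<m$. This gives
\[
|f_m(\varphi\circ\Theta_{J,m})-f_m(\varphi\circ\Theta_{J,i})|\le C\Lip\varphi\sum_{j\ge i}b_j .
\]
Letting $m\to\infty$ and then $i\to\infty$, we get $F(\mu)=\tilde F(\mu)$ almost surely. By (P1), $F=\tilde F$ holds $\PP_0$-almost everywhere.
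\end{proof}

Parts (a)--(d) contain Assumption \ref{ass}, with $\nabla_w^*G=\beta_wG-\nabla_wG$. Theorem \ref{thm:known} therefore applies on every closed manifold.

\begin{corollary}
Rademacher's theorem, in the form of Theorem \ref{thm:known}(i), holds for $\PP_0$. For every $\PP_1\ll\PP_0$ and every $\PP_2\in\mathcal P(\PM)$, problem \eqref{eq:OT} has a unique solution, and it is induced by a map. The same holds for the costs $h(W_2)$ of Theorem \ref{thm:known}(ii).
\end{corollary}

\begin{remark}
The form $\frac12\int|\nabla F|^2d\PP_0$ on $W^{1,2}(\PP_0)$ is a regular, strongly local Dirichlet form, so it defines a reversible diffusion $(\mu_t)$ on $\PM$ \cite{FOT}. Start it from $\PP_0$. At each fixed time, $\mu_t$ almost surely has a positive $C^r$ density. By (c), for $f\in C^\infty(M)$ the process
\[
\int f\,d\mu_t+\frac12\int_0^t\beta_{\nabla f}(\mu_\tau)\,d\tau
\]
is a martingale with quadratic variation $\int_0^t\int|\nabla f|^2d\mu_\tau\,d\tau$, as for the one-dimensional diffusion of \cite{vRS}. By (e), the semigroup decreases relative entropy exponentially fast, and by (f) its intrinsic metric is $W_2$.
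\end{remark}

\begin{remark}
The measure $\PP_0$ depends on several choices, and we do not claim that it is canonical. There are only countably many isotopy classes of diffeomorphisms. If $\eta_1,\eta_2,\dots$ are smooth and represent all of them, then $\sum_i2^{-i}\eta_i\cdot\PP_0$ is quasi-invariant under every $C^s$ diffeomorphism of $M$.
\end{remark}

\section{Extension to singular measures and optimality of the exponents}
For less regular diffeomorphisms, the construction still works if the volume is replaced by a measure of lower dimension. Recall that $\mu$ is \emph{Ahlfors $\alpha$-regular} if $\mu(B(x,t))$ is comparable to $t^\alpha$ for $x$ in its support and $0<t\le1$. Such a measure vanishes on sets of Hausdorff dimension less than $\alpha$. The next theorem gives this extension, and shows that no quasi-invariant measure can improve on it or on \eqref{eq:threshold}, except possibly at the endpoints.

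\begin{theorem}\label{thm:sharp}
Let $1\le s<\infty$.
\begin{enumerate}
\item[(i)] If $0<\alpha\le n$ and $\alpha<2(s-1)$, there is a probability measure on $\PM$ which is quasi-invariant under $\Diff^s$ and carried by Ahlfors $\alpha$-regular measures.
\item[(ii)] If $\PP\in\mathcal P(\PM)$ is quasi-invariant under $\Diff^s$, then $\PP$-almost every $\mu$ is concentrated on a set of Hausdorff dimension at most $2(s-1)$.
\item[(iii)] If $\PP$ is quasi-invariant under $\Diff^s$, $r>0$ and $s<r+1+n/2$, then the measures with a $C^r$ density form a $\PP$-null set.
\item[(iv)] If $\PP$ is quasi-invariant under $\Diff^\infty$, then the measures with a smooth density form a $\PP$-null set.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: proof of \textup{(i)}.}
Let $\mu_0$ be Ahlfors $\alpha$-regular, for instance a self-similar measure in a chart if $\alpha<n$, or $\vol$ if $\alpha=n$. The $t$-neighbourhood of its support has volume $O(t^{n-\alpha})$. In place of \eqref{eq:exponents}, choose
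\[
1<\rho,\qquad\rho+\frac n2<\sigma,\qquad\sigma-\frac{n-\alpha}2<q'<q<s .
\]
This is possible because $s>1+\alpha/2$, and it implies $\rho<q'$. Define $\Theta_J$ as in Section \ref{sec:comp}, with any $r\in(0,\rho-1)$, and let $\QQ_J$ now be the law of $(\Theta_J)_\#\mu_0$. After increasing $j_0$, each $\Theta_j$ moves points by less than $1/\lambda_{j-1}$.

Take cut-off functions $\zeta_j$ equal to $1$ within distance $1/\lambda_{j-1}$ of the support of $\mu_0$, vanishing beyond distance $2/\lambda_{j-1}$, and with $\|\zeta_j\|_k\le C_k\lambda_{j-1}^k$. On the right-hand sides of \eqref{eq:recursion}, replace $e_j$ by $\zeta_je_j$. This multiplies $\delta_j$ by at most a constant independent of $\Lambda$, so \eqref{eq:decay} remains true for $\Lambda$ large. The discarded field $(\Theta_{J,j})_*((1-\zeta_j)e_j)$ vanishes on the support of $(\Theta_J)_\#\mu_0$, so \eqref{eq:telescope} remains true as well. We now have the better bound
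\[
\|h_j\|_{L^2}\le C\lambda_{j-1}^{-(n-\alpha)/2}\|e_j\|_0,
\]
which makes the final series converge. Thus Lemmas \ref{lem:key} and \ref{lem:TV} hold for the new $\QQ_J$.

Let $(\gamma_i)$ be dense in $\Diff^\infty$, and let $\PP=\sum_i2^{-i}\gamma_i\cdot\QQ_{j_0}$. By Lemma \ref{lem:TV}, a set is $\PP$-null exactly when it is null for every $\varphi\cdot\QQ_{j_0}$ with $\varphi\in\Diff^s$. So $\PP$ is quasi-invariant. It is carried by images of $\mu_0$ under $C^1$ diffeomorphisms, which are Ahlfors $\alpha$-regular.

\emph{Step 2: quasi-invariance implies continuity.}
Let $1\le s\le\infty$, let $\PP$ be quasi-invariant under $\Diff^s$, and let $\PP'\ll\PP$ be a probability measure. We claim that there is a $C^s$ neighbourhood $\mathcal U$ of the identity in $\Diff^\infty$ such that
\begin{equation}\label{eq:baire}
\|\psi\cdot\PP'-\PP'\|_{\TV}\le\tfrac12\qquad(\psi\in\mathcal U).
\end{equation}
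The closure $\mathcal G$ of $\Diff^\infty$ in $\Diff^s$ is an open subset of a complete metric space of $C^s$ maps, so it is a Baire space. For $\varphi'\in\mathcal G$, the set of $\varphi\in\mathcal G$ with $\|\varphi\cdot\PP'-\varphi'\cdot\PP'\|_{\TV}\le1/4$ is closed, by weak lower semicontinuity of total variation. Countably many of these sets cover $\mathcal G$, because all the measures $\varphi\cdot\PP'$ have densities in the separable space $L^1(\PP)$. One of the sets therefore contains a neighbourhood of a smooth $\varphi_0$. For $\psi$ close to the identity it contains $\varphi_0\circ\psi$, and applying $\varphi_0^{-1}$ gives \eqref{eq:baire}.

\emph{Step 3: proof of \textup{(iii)} and \textup{(iv)}.}
Suppose that the set in question has positive measure. Then there are a compact subset $D$ of a chart, a number $\kappa>0$ and a probability measure $\PP'\ll\PP$ such that $\PP'$-almost every $\mu$ has a density of the stated regularity and satisfies $\mu(D)\ge2\kappa$. Let $\mathcal U$ be as in \eqref{eq:baire}. In case (iv), $\mathcal U$ contains a $C^s$ neighbourhood for some finite $s\ge1$; we fix this $s$ and put $r=s$. In both cases $2(s-1)<n+2r$.

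Choose an integer $k>r$, and let
\[
g(y)=\partial_1^k\exp\Big(-\sum_{i=1}^n\frac1{y_i(1-y_i)}\Big)\quad\text{on }(0,1)^n,\qquad g=0\quad\text{elsewhere}.
\]
This function is smooth and orthogonal to the polynomials of degree less than $k$. By analyticity, $\nabla g\ne0$ almost everywhere in the unit cube. Choose a compact set $\Omega\subset\{\nabla g\ne0\}$ of Lebesgue measure at least $0.99$.

For small $\ell>0$, take the grid of half-open cubes of side $\ell$ in the chart, translated uniformly at random. Let $Q_i$ be the cubes which meet $D$, and let $g_i$ and $\Omega_i$ be the copies of $g$ and $\Omega$ in $Q_i$ obtained by translating and dilating the variable. With independent uniform signs $\epsilon_i$, define
\[
X(\mu)=\sum_i\epsilon_i\int g_i\,d\mu,\qquad w=\delta\ell^2\sum_i\epsilon_i\nabla g_i,\qquad\delta=\delta_0\ell^{s-1},
\]
where the gradient is Euclidean. We have $\|w\|_s\le C\delta_0$. We may therefore fix $\delta_0>0$ so that $\psi=\psi^{w,1}$ lies in $\mathcal U$ for all small $\ell$, all grids and all signs.

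The map $\psi$ preserves each $Q_i$, and acts there as the rescaled gradient flow of $\epsilon_ig$ at time $\delta$. Hence $\epsilon_i(g_i\circ\psi-g_i)$ is nonnegative, and it is at least $c\delta$ on $\Omega_i$ for some $c>0$. By Markov's inequality, with probability at least $0.98$ over the grid, the sets $\Omega_i$ carry at least half of the mass of $\mu$ on $D$. On this event
\begin{equation}\label{eq:shift}
X(\psi_\#\mu)\ge X(\mu)+c\kappa\delta .
\end{equation}
On the other hand, Taylor's formula gives $|\int g_i\,d\mu|\le C_\mu\ell^{n+r}$. There are $O(\ell^{-n})$ cubes, so averaging over the signs yields
\begin{equation}\label{eq:variance}
\E_\epsilon\,X(\mu)^2=\sum_i\Big(\int g_i\,d\mu\Big)^2\le C_\mu'\ell^{n+2r}=o(\delta^2).
\end{equation}

Now let $\mu$ have law $\PP'$, independently of the grid and the signs. By \eqref{eq:variance}, $X(\mu)/\delta\to0$ in probability as $\ell\to0$. For small $\ell$, we can thus fix a grid and signs for which both \eqref{eq:shift} and $|X(\mu)|<c\kappa\delta/2$ hold with $\PP'$-probability at least $0.9$. The set $\{X<c\kappa\delta/2\}$ then has measure at least $0.9$ under $\PP'$ and at most $0.1$ under $\psi\cdot\PP'$. This contradicts \eqref{eq:baire}.

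\emph{Step 4: proof of \textup{(ii)}.}
Fix $\alpha>2(s-1)$, a compact subset $D$ of a chart and a small $t_0>0$. With closed Euclidean balls, put
\[
D_\mu=\{x\in D:\ \mu(B(x,t))\le t^\alpha\text{ for all }0<t\le t_0\}.
\]
Suppose that $\mu(D_\mu)\ge2\kappa>0$ with positive probability, and let $\PP'$ be $\PP$ conditioned on this event. Repeat Step 3 with $k=1$, keeping in the definition of $X(\mu)$ only the cubes with $\mu(Q_i)\le(\sqrt n\,\ell)^\alpha$. This selection of cubes is the same for $\mu$ and $\psi_\#\mu$, and it includes every cube which meets $D_\mu$. So \eqref{eq:shift} follows as before, with $D_\mu$ in place of $D$. Estimate \eqref{eq:variance} becomes
\[
\E_\epsilon\,X(\mu)^2\le C\ell^\alpha\sum_i\mu(Q_i)\le C\ell^\alpha=o(\delta^2),
\]
and we reach the same contradiction.

It follows that $\PP$-almost every $\mu$ is concentrated, in each chart, on the set of points $x$ with $\mu(B(x,t))>t^\alpha$ for arbitrarily small $t$. By the Vitali covering lemma this set has Hausdorff dimension at most $\alpha$. Letting $\alpha$ decrease to $2(s-1)$ along a sequence completes the proof.
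\end{proof}

\end{document}
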